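\documentclass[numbers=withendperiod]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{\textsc{Example}}
\newtheorem{notation}[thm]{\textsc{Notation}}

\newcommand{\IC}{\mathds{C}}
\newcommand{\IR}{\mathds{R}}
\newcommand{\ONE}{\mathds{1}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sky}{\mathbf{Sky}}
\newcommand{\VecC}{\mathbf{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
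\newcommand{\End}{\mathrm{End}}

\title{A Short Proof of Smooth Dualisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Weis proved that in an orbifold tensor category with simple unit, duals for
    individual objects force the existence of duals for smooth families.
    We give a short, self-contained proof. The duality maps of a single object
    supply the non-degeneracy needed for the Implicit Function Theorem, and the
    rest is linear algebra and averaging over a finite group.
    The argument shows that having a left or right dual is an open condition in
    families. It needs neither a simple unit nor an effective orbifold.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
A fusion category is a semisimple tensor category over $\IC$ with duals, a simple
unit and finitely many simple objects~\cite{EGNO}. The first example is the
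category $\VecC[G]$ of vector spaces graded by a finite group, in which
\begin{align*}
    \IC_g \otimes \IC_h = \IC_{gh} && (\IC_g)^\vee = \IC_{g^{-1}}.
\end{align*}
When $G$ is a Lie group, graded vector spaces can be read as skyscraper sheaves
on $G$. Freed, Hopkins, Lurie and Teleman used this model for tori~\cite{FHLT}.
Weis~\cite{Weis,Thesis} developed it into a theory of \emph{orbifold tensor
categories}. Their objects are twisted skyscraper sheaves on an orbifold, and
their tensor product is defined on smooth families of such sheaves. Thus there is
a tensor category $\cC^U$ for each manifold $U$, and the point gives the category
$\cC$ of individual objects. An operator-algebraic counterpart, which admits
direct integrals, is due to Mar\'in-Salvador~\cite{MS}.

In $\VecC[G]$, the dual of a family $u \mapsto \IC_{f(u)}$ can only be
$u \mapsto \IC_{f(u)^{-1}}$. This is a smooth family because a group with smooth
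multiplication has smooth inversion. The main theorem of~\cite{Weis} extends that
classical fact to orbifold tensor categories. We prove it in the following form
(Theorem~\ref{thm:main}).

\begin{thm*}[Smooth Dualisability]
    Let $X$ be a $U$-family in an orbifold tensor category. The points $u \in U$
    at which $X(u)$ has a left dual form an open set, and $X$ has a left dual
    over this set. The same holds for right duals. In particular, if every
    object of $\cC$ is dualisable, then so is every smooth family.
\end{thm*}

The last sentence, for a simple unit, is~\cite[Thm 5.0.7]{Weis}. Weis's proof is
the only earlier one we know of. It is written for effective orbifolds, and rests
on a structure theory near the unit~\cite[Sec 4]{Weis}. He determines how
tensoring affects supports, computes in the Grothendieck ring to show that the
gerbe is trivial at the unit, and equips a chart there with the structure of a
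local Lie group. Its inverse map gives a candidate dual for the tautological
family on the chart. A density argument and a computation with the associator
confirm the candidate, and other families are reached by translation.

We need none of these steps. Suppose $X(0)$ has a left dual $D$, and let $A$ be a
family, with parameter $v$, whose support sweeps out a chart around the unit.
Consider
\[
    A(v) \otimes D \otimes X(u).
\]
At $u=0$ this maps to $A(v)$ by $\id \otimes \ev$. Every branch of its support
that contributes to this map must therefore agree at $u=0$ with a branch of $A$,
and so is submersive in $v$. The Implicit Function Theorem lets us choose $v$ as
a function of $u$ so that the branch stays at the unit. (In $\VecC[G]$, we are
solving $v f(0)^{-1} f(u) = 1$ for $v$.) This spreads $\ev$ out to a map
$Y \otimes X \to \ONE$. In the same way, $\coev$ spreads out to a map
$\ONE \to X \otimes Z$, and linear algebra extracts a dual from $Y$ and $Z$.

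Several ingredients come from~\cite{Weis}: the description of morphisms by
matrices, the splitting of idempotents, the family $A$, the idea of using the
Implicit Function Theorem, and the gluing of local duals. We prove what we need,
and quote only definitions from that paper.

Section~\ref{sec:setup} recalls these definitions and writes them out in an
orbifold chart. Section~\ref{sec:morphisms} contains the results on morphisms
that we use, none of which involves the tensor product. The theorem is proved in
Section~\ref{sec:duals}.

\section{Orbifold Tensor Categories}
\label{sec:setup}
In this section, we fix definitions and express families locally by matrices.
By a sheaf we mean a sheaf of modules over the ring $C^\infty$ of smooth
$\IC$-valued functions.

\subsection{Families and Germs}
Let $\cM$ be an orbifold, that is, a stack presented by a proper \'etale Lie
groupoid. Write $|\cM|$ for its quotient space, which is Hausdorff, and let $\cG$
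be a $\IC^\times$-gerbe over $\cM$. A smooth map of manifolds $f:U \to N$ has a
graph $\Gr(f) = (f,\id): U \to N \times U$, and we put
\[
    \cO_f = \Gr(f)_* C^\infty_U.
\]

\begin{defn}[{\cite[Sec 1.6]{Weis}}]
    A \emph{$U$-family} is a $\cG$-twisted sheaf on $\cM \times U$ with the
    following property. Locally on $U$, there is an atlas $N \to \cM$ with a
    trivialisation of $\cG$, such that the pullback of the sheaf to $N \times U$
    is a finite direct sum of sheaves $\cO_f$.\footnote{Weis allows summands
    $\Gr(f)_*E$ for vector bundles $E$. Locally on $U$ this makes no
    difference.}
    Families form a stack $\Sky_\cM^\cG$ on the site of manifolds.
\end{defn}

\begin{defn}[{\cite[Sec 3]{Weis}}]
    An \emph{orbifold tensor category} is a monoid in linear stacks whose
    underlying linear stack is equivalent to some $\Sky_\cM^\cG$.
\end{defn}

We fix such a category, identify it with $\Sky_\cM^\cG$, and write $\cC^U$ for the
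category of $U$-families and $\cC$ for its value on the point. We use the monoid
structure only through the following facts. Each $\cC^U$ is monoidal, with a
bilinear tensor product. The pullback functors are monoidal, and so are the
isomorphisms $s^*t^* \cong (ts)^*$. We suppress these isomorphisms, along with
associators and unitors. An object or morphism of $\cC$ also stands for the
constant family it defines.

\begin{notation}
    Base points of manifolds are called $0$. A \emph{germ over $U$} is a family
    defined on a neighbourhood of $0 \in U$. Morphisms of germs, and pointed maps
    of manifolds, are likewise defined near $0$ and identified when they agree
    near $0$. Germs over $U$ form a monoidal category, and evaluation at $0$ is a
    monoidal functor to $\cC$, written $P \mapsto P_0$, $\phi \mapsto \phi_0$.
    A germ $P$ is \emph{centred at} $x \in |\cM|$ if $P_0$ is supported at $x$.
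\end{notation}

\subsection{Local Model}
Every $x \in |\cM|$ has a neighbourhood of the form $[B/\Gamma]$, where $\Gamma$
is the finite stabiliser group of $x$~\cite[Prop 5.30]{MM}. Using the exponential
map of an invariant metric, we take $B$ to be a Euclidean ball with a linear
action, whose origin represents $x$.

Gerbes and line bundles on $B$ are trivial. A twisted sheaf on
$[B/\Gamma] \times U$ is therefore a sheaf $P$ on $B \times U$ with isomorphisms
$\rho_P(\gamma): \gamma_*P \to P$, which compose up to a fixed 2-cocycle $\theta$
of $\Gamma$ with values in $C^\infty(B,\IC^\times)$. We call this an
\emph{equivariant sheaf}. The $\Gamma$-module $C^\infty(B,\IC^\times)$ is the
product of the constants and, via the logarithm, the vector space of functions
vanishing at $0$. The second factor has no higher cohomology, as $\Gamma$ is
finite. So we take $\theta$ to have constant values.

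\begin{lemma}
    \label{lem:chart}
    Every germ is a finite direct sum of germs centred at distinct points, and
    morphisms and pointed pullbacks respect this decomposition. Pullback to
    $B \times U$ identifies germs centred at $x$ with germs of equivariant
    sheaves whose underlying sheaf is a finite sum of sheaves $\cO_f$ with
    $f(0)=0$.
\end{lemma}
\begin{proof}
    Suppose $P$ becomes $\bigoplus_i \cO_{f_i}$ on an atlas $N$. The support of
    $P(u)$ is the image of $\{f_i(u)\}$ in $|\cM|$. For $u$ near $0$, it lies in
    disjoint, arbitrarily small neighbourhoods of the finitely many points
    supporting $P_0$. This splits $P$ canonically.

    Let $x$ be one of these points. Its preimage in $N$ is contained in the
    finite set $\{f_i(0)\}$, so the submersion $N \to \cM$ is \'etale there. Near
    a preimage, $N$ is thus isomorphic over $\cM$ to a neighbourhood of
    $0 \in B$. The two trivialisations of $\cG$ differ by a line bundle, which is
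    locally trivial. Hence the summand at $x$ has the stated form. Conversely, an
    equivariant sheaf of this form extends by zero to a germ: use an atlas made
    of $B$ and charts which avoid a neighbourhood of $x$.
\end{proof}

For each germ $P$ centred at $x$, choose a decomposition of the underlying sheaf
\[
    P = \bigoplus_f P^f \otimes_\IC \cO_f.
\]
Here the $P^f$ are non-zero vector spaces, and $f$ runs over distinct germs of
pointed maps $U \to B$, the \emph{branches} of $P$. Then $P_0 = \bigoplus_f P^f$
as a vector space. We write $\pr_f$ for the idempotent projecting to $P^f$.

By Hadamard's lemma, $\cO_f$ is the quotient of $C^\infty_{B \times U}$ by the
ideal generated by the components of $(y,u) \mapsto y - f(u)$. So $\cO_f$ pulls
back to $\cO_{f \circ s}$ along $s:U' \to U$, and a map $\cO_f \to \cO_g$ is a
smooth function on $U$ whose product with $g-f$ vanishes.

Call a map between the underlying sheaves of two germs $P$ and $Q$ a \emph{plain
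map}. By the above, this is a smooth function $\phi: U \to \Hom_\IC(P_0,Q_0)$,
defined near $0$, such that
\begin{equation}
    \label{eq:plain}
    \pr_g\, \phi(u)\, \pr_f = 0 \quad \text{whenever } f(u) \neq g(u).
\end{equation}
Plain maps compose pointwise and pull back by precomposition.
Condition~\eqref{eq:plain} applies summand by summand, even if some branches
coincide after a pullback. Distinct germs $f$ and $g$ differ at points
arbitrarily close to $0$, so continuity gives
\begin{equation}
    \label{eq:graded}
    \pr_g\, \phi_0\, \pr_f = 0 \quad \text{unless $f=g$ as germs}.
\end{equation}
We call a linear map $P_0 \to Q_0$ \emph{graded} if it has this property.
Conversely, a graded map, viewed as a constant function, is a plain map.

\begin{example}
    Take $B=U=\IR$ with $\Gamma$ trivial, and let $P = \cO_f \oplus \cO_g$ with
    $f(u)=u$ and $g(u)=-u$. Every $2 \times 2$ matrix is an endomorphism of
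    $P_0$, but only the diagonal ones extend to $P$. This is why duality maps at
    a point cannot simply be extended to a neighbourhood.
\end{example}

The group $\Gamma$ acts on plain maps by conjugation, since the cocycle cancels.
The invariant plain maps are the morphisms of germs. Any plain map $\phi$
therefore has an \emph{average}
\[
    \overline{\phi} = \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma}
    \rho_Q(\gamma)\, \phi\, \rho_P(\gamma)^{-1},
\]
which is a morphism. Averaging is linear and fixes morphisms. It commutes with
evaluation at $0$, and with composition by morphisms on either side.

\section{Morphisms of Germs}
\label{sec:morphisms}
In this section, we pass information from the value at $0$ to a germ. We first
do so for fixed families, and then for families that are allowed to move.

\subsection{Inverses and Idempotents}
The second and third parts of the next lemma are counterparts of the Karoubi
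completeness and local factorisation results in~\cite[Sec 2.2]{Weis}.

\begin{lemma}
    \label{lem:linear}
    Let $\phi:P \to Q$ be a morphism of germs.
    \begin{enumerate}
        \item If $\phi_0$ is invertible, so is $\phi$.
        \item If $P=Q$ and $\phi$ is idempotent, then $\phi$ splits.
        \item There is a morphism $\sigma:Q \to P$ with
              $\phi_0 \sigma_0 \phi_0 = \phi_0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:chart}, we may assume $P$ and $Q$ are centred at the same
    point.

    (1) The matrix $\phi(u)$ is invertible near $0$. Condition~\eqref{eq:plain}
    says that it intertwines $\sum_f f^j(u)\,\pr_f$ and $\sum_g g^j(u)\,\pr_g$
    for each coordinate $j$ on $B$. So its inverse is plain, and it is invariant
    if $\phi$ is. Note that this also proves (1) for plain maps.

    (2) As $\phi_0$ is graded, we may regard it as a constant plain map. The
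    plain map $w = \phi\phi_0 + (1-\phi)(1-\phi_0)$ satisfies $w_0=1$ and
    $\phi w = w \phi_0$. It is therefore invertible, and identifies
    $\bigoplus_f \phi_0(P^f) \otimes_\IC \cO_f$ with the sheaf underlying the
    equivariant sheaf $\operatorname{im}\phi$. By Lemma~\ref{lem:chart},
    $\operatorname{im}\phi$ is a germ.

    (3) Working one branch at a time, choose a graded linear map
    $\tau:Q_0 \to P_0$ with $\phi_0\tau\phi_0 = \phi_0$. Regard it as a constant
    plain map and set $\sigma = \overline{\tau}$. Then
    $\phi_0\sigma_0\phi_0 = \overline{\phi_0\tau\phi_0} = \phi_0$.
\end{proof}

\subsection{Submersive Germs}
\begin{defn}
    A germ is \emph{submersive} if, at each centre, all its branches are
    submersions at $0$.
\end{defn}

\begin{lemma}
    \label{lem:submersive}
    Every $W \in \cC$ is a summand of $A_0$ for a submersive germ $A$ over some
    pointed manifold $V$.
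\end{lemma}
\begin{proof}
    If $W$ is supported at a single point, it is a $\theta$-twisted
    representation $\rho$ of $\Gamma$. View each $\gamma \in \Gamma$ as a
    diffeomorphism of $V=B$, and put
    \[
        A = \bigoplus_{\gamma \in \Gamma} W \otimes_\IC \cO_\gamma.
    \]
    Since $\delta_*\cO_\gamma = \cO_{\delta\gamma}$, we may let
    $\delta \in \Gamma$ carry the summand $\gamma$ to the summand $\delta\gamma$
    by $\rho(\delta)$. Then $A_0 = \IC[\Gamma] \otimes_\IC W$. This contains $W$
    as a summand, because $\IC[\Gamma]$ contains the trivial representation.

    In general, do this at each point of the support of $W$, pull back to the
    product $V$ of the balls, and take the direct sum.
\end{proof}

The following proposition is the key to the proof.

\begin{prop}[Spreading Out]
    \label{prop:spread}
    Let $A$ be a submersive germ over $V$, let $P$ be a germ over $V \times U$,
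    and let $\phi: P|_{V \times \{0\}} \to A$ be a morphism. There are finitely
    many pointed maps $s_k:U \to V$ and morphisms of germs over $U$
    \[
        \phi^k: \Gr(s_k)^*P \to A_0
        \qquad \text{with} \qquad \sum_k \phi^k_0 = \phi_0.
    \]
    The same holds with the directions of $\phi$ and the $\phi^k$ reversed.
\end{prop}
\begin{proof}
    We may treat each centre separately. Write $\phi_0 = \sum_m \phi_0\,\pr_m$,
    where $m$ runs over those branches $m:V \times U \to B$ of $P$ for which
    $\phi_0\,\pr_m \neq 0$.

    For such an $m$, equation~\eqref{eq:graded} shows that $m(-,0)$ is a branch
    of $A$, and hence a submersion. The Implicit Function Theorem gives a pointed
    map $s_m:U \to V$ with
    \[
        m(s_m(u),u) = 0 \quad \text{for all $u$ near $0$}.
    \]
    Thus the summand of $\Gr(s_m)^*P$ indexed by $m$ has the constant map $0$ as
    its branch. This is also the only branch of the constant family $A_0$. So the
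    constant matrix $\phi_0\,\pr_m$ satisfies~\eqref{eq:plain}, and is a plain
    map $\Gr(s_m)^*P \to A_0$. Let $\phi^m$ be its average. Then
    \[
        \sum_m \phi^m_0 = \overline{\textstyle\sum_m \phi_0\,\pr_m}
        = \overline{\phi_0} = \phi_0.
    \]
    For the reversed statement, replace $\phi_0\,\pr_m$ by $\pr_m\,\phi_0$
    throughout.
\end{proof}

\section{Smooth Dualisability}
\label{sec:duals}
In this section, we construct duals of germs and glue them.
A \emph{left dual} of an object $X$ is an object $D$ with maps
$\ev: D \otimes X \to \ONE$ and $\coev: \ONE \to X \otimes D$ that satisfy the
snake equations
\begin{align*}
    (\id_X \otimes \ev)(\coev \otimes \id_X) = \id_X &&
    (\ev \otimes \id_D)(\id_D \otimes \coev) = \id_D.
\end{align*}
Right duals are left duals for the reversed tensor product. Between any two left
duals of $X$ there is a unique isomorphism compatible with $\ev$ and
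$\coev$~\cite[Prop 2.10.5]{EGNO}.

We need one more standard fact. For adjoint functors it is due to
Par\'e~\cite[Ex IV.1.4]{MacLane}.

\begin{lemma}
    \label{lem:onesnake}
    Let $e:Y \otimes X \to \ONE$ and $c:\ONE \to X \otimes Y$ be morphisms in a
    monoidal category in which idempotents split. If
    $z = (\id_X \otimes e)(c \otimes \id_X)$ is invertible, then $X$ has a left
    dual.
\end{lemma}
\begin{proof}
    Replacing $c$ by $(z^{-1} \otimes \id_Y)c$, we may assume $z=\id_X$. Put
    $\pi = (e \otimes \id_Y)(\id_Y \otimes c)$. The interchange law gives
    \begin{align*}
        e(\pi \otimes \id_X) = e(\id_Y \otimes z) = e &&
        \pi^2 = \big(e(\pi \otimes \id_X) \otimes \id_Y\big)(\id_Y \otimes c)
        = \pi.
    \end{align*}
    Split $\pi = jr$ with $rj = \id_D$. The snake composites of
    $e(j \otimes \id_X)$ and $(\id_X \otimes r)c$ are then $z = \id_X$ and
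    $r \pi j = \id_D$.
\end{proof}

\begin{prop}[Local Dualisability]
    \label{prop:local}
    Let $X$ be a germ over $U$. If $X_0$ has a left dual, so does $X$.
\end{prop}
\begin{proof}
    Let $(D,\ev,\coev)$ be a left dual of $X_0$. By Lemma~\ref{lem:submersive},
    there is a submersive germ $A$ over some $V$, with maps
    $\iota: \ONE \to A_0$ and $\kappa: A_0 \to \ONE$ such that
    $\kappa\iota = \id$.

    We first spread out the evaluation. Apply Proposition~\ref{prop:spread} to
    the germ $A \otimes D \otimes X$ over $V \times U$, whose factors are pulled
    back along the projections, and to the morphism
    \[
        \id_A \otimes \ev: A \otimes D \otimes X_0 \to A.
    \]
    We get morphisms $\phi^k: s_k^*A \otimes D \otimes X \to A_0$ whose values at
    $0$ sum to $\id_{A_0} \otimes \ev$. Set
    $Y = \bigoplus_k s_k^*A \otimes D$. Let $e:Y \otimes X \to \ONE$ have
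    components $\kappa\phi^k$, and let $i:D \to Y_0$ have all components equal to
    $\iota \otimes \id_D$. Then
    \begin{equation}
        \label{eq:ev}
        e_0 (i \otimes \id_{X_0}) = \kappa\iota \otimes \ev = \ev.
    \end{equation}

    Next apply the reversed statement to $X \otimes D \otimes A$ and
    $\coev \otimes \id_A$. We get morphisms
    $\psi^l: A_0 \to X \otimes D \otimes t_l^*A$ whose values at $0$ sum to
    $\coev \otimes \id_{A_0}$. Set $Z = \bigoplus_l D \otimes t_l^*A$. Let
    $c: \ONE \to X \otimes Z$ have components $\psi^l\iota$, and let
    $p:Z_0 \to D$ have all components equal to $\id_D \otimes \kappa$. Then
    \begin{equation}
        \label{eq:coev}
        (\id_{X_0} \otimes p)\, c_0 = \coev \otimes \kappa\iota = \coev.
    \end{equation}

    It remains to compare $Y$ and $Z$. Since $D$ is a left dual of $X_0$, there
    are unique maps $a:Y_0 \to D$ and $b:D \to Z_0$ with
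    \begin{align*}
        e_0 = \ev\,(a \otimes \id_{X_0}) && c_0 = (\id_{X_0} \otimes b)\,\coev.
    \end{align*}
    Equations~\eqref{eq:ev} and~\eqref{eq:coev} say that $ai = \id_D = pb$.
    By the snake equation for $D$, the morphism
    \[
        (e \otimes \id_Z)(\id_Y \otimes c): Y \to Z
    \]
    has value $ba$ at $0$. Lemma~\ref{lem:linear}(3) provides a morphism
    $\sigma: Z \to Y$ with $ba\,\sigma_0\,ba = ba$. Composing with $p$ on the
    left and $i$ on the right, we find $a\sigma_0 b = \id_D$.

    Now put $c' = (\id_X \otimes \sigma)c: \ONE \to X \otimes Y$. The value of
    $(\id_X \otimes e)(c' \otimes \id_X)$ at $0$ is
    \[
        (\id_{X_0} \otimes \ev)
        (\id_{X_0} \otimes a\sigma_0 b \otimes \id_{X_0})
        (\coev \otimes \id_{X_0}) = \id_{X_0}.
    \]
    So this composite is invertible by Lemma~\ref{lem:linear}(1). Idempotents of
    germs split by Lemma~\ref{lem:linear}(2), and Lemma~\ref{lem:onesnake} gives
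    a left dual of $X$.
\end{proof}

\begin{thm}
    \label{thm:main}
    Let $X$ be a $U$-family in an orbifold tensor category, and let
    $U' \subset U$ be the set of points $u$ at which $X(u)$ has a left dual. Then
    $U'$ is open, and $X|_{U'}$ has a left dual in $\cC^{U'}$. The same holds for
    right duals. In particular, if all objects of $\cC$ have left and right
    duals, then so do all objects of $\cC^U$, for every manifold $U$.
\end{thm}
\begin{proof}
    A duality consists of finitely many morphisms and equations. By
    Proposition~\ref{prop:local}, each point of $U'$ therefore has an open
    neighbourhood $U_\alpha$ over which $X$ has a left dual
    $(D_\alpha,\ev_\alpha,\coev_\alpha)$. Evaluation at a point is monoidal and
    so preserves duals. Hence $U_\alpha \subset U'$, and $U'$ is open.

    Over $U_\alpha \cap U_\beta$ there is a unique isomorphism
    $D_\alpha \cong D_\beta$ compatible with the duality maps. Uniqueness forces
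    the cocycle condition on triple overlaps. As families form a stack, the
    $D_\alpha$ glue to a $U'$-family $D$, and the $\ev_\alpha$ and
    $\coev_\alpha$ glue to maps $D \otimes X \to \ONE$ and
    $\ONE \to X \otimes D$. These satisfy the snake equations because they do so
    locally.

    For right duals, apply this to the same stack with the reversed tensor
    product.
\end{proof}

\end{document}
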